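# Identifiability and efficient estimation for the multivariate COGARCH(1,1) process

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the multivariate COGARCH process driven by a Brownian motion plus a compound Poisson process, observed on an equidistant grid of arbitrary fixed size. We prove that the law of the returns determines the three parameter matrices, up to one sign, even when the jump distribution is unknown. It also determines the jump distribution within the class of real-analytic densities that are positive at zero. There is no aliasing, and no moment, isotropy or stationarity condition is needed. For parametric jump laws we then prove local asymptotic normality with nonsingular Fisher information, and show that the exact maximum likelihood and Bayes estimators of all parameters are asymptotically efficient. For this the returns need no moments beyond the second.

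*AMS 2020 Subject Classifications:* primary: 62M05, 62F12; secondary: 60G51, 62M10, 91B84.

*Keywords:* multivariate continuous time GARCH, model identification, aliasing, maximum likelihood, local asymptotic normality, Lévy process

## 1 Introduction

Financial returns show volatility clusters and heavy tails. The ARCH and GARCH models of Engle (1982) and Bollerslev (1986) produce both by feeding past returns back into the volatility, and Klüppelberg, Lindner and Maller (2004) carried this feedback over to continuous time with the COGARCH process. Its multivariate version, the MUCOGARCH process of Stelzer (2010), is a continuous time counterpart of the BEKK model of Engle and Kroner (1995). The log-price is $G_t=\int_0^tV_{s-}^{1/2}\,dL_s$, where $L$ is a Lévy process and the volatility $V$ depends on three matrices $A,B,C$. One observes only the returns
$$\mathbf G_i=G_{i\Delta}-G_{(i-1)\Delta},\qquad i=1,\dots,n,$$
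for a fixed $\Delta>0$. This raises two questions. Do the returns determine the continuous time model? If so, how accurately can it be estimated?

In the univariate case there are estimators based on moments (Haug et al. 2007), prediction (Bibbona and Negri 2015), indirect inference (do Rêgo Sousa et al. 2019), pseudo-likelihood (Maller et al. 2008) and Markov chain Monte Carlo (Müller 2010). The closest earlier work is that of do Rêgo Sousa and Stelzer (2022), who treat the multivariate case by the generalized method of moments. They assume that the second and fourth moments of $L$ are isotropic, with known constants. For identifiability they tie two entries of $B$ together and exclude, for instance, symmetric $A$. They also confine a spectrum to the strip $|\Im z|<\pi/\Delta$, the usual remedy for the aliasing problem of Phillips (1973). Their asymptotic normality result needs more than eight moments of the returns.

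We answer both questions when $L$ is a Brownian motion plus a compound Poisson process, the type of noise used in their data analysis.

* **Identifiability (Theorem 5.1).** For every $\Delta$, the law of the returns determines $\pm A$, $B$, $C$ and the jump rate, without knowledge of the jump density. If that density is real-analytic, it is determined as well. The only conditions on the matrices are that $A$ is invertible and $B$ is stable.
* **Efficiency (Theorem 6.1).** In a smooth parametric model, which may include unknown parameters of $L$, the exact maximum likelihood and Bayes estimators are asymptotically normal and efficient. The only stability condition is the standard one that gives the returns a finite variance.

To our knowledge both results are new even for $d=1$. They do not cover pure jump or infinite activity noise, and we do not know whether analyticity can be dropped when identifying the jump density.

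The identification uses the characteristic function at high frequencies, as in the spectral method of Belomestny and Reiß (2006) for Lévy processes. Here the increments are dependent, so we expand the exponential decay rate of the joint characteristic function of a long stretch of returns. The third term of the expansion describes a single small jump and the volatility it creates, and it determines $A$ and $B$.

The likelihood theory of hidden Markov models in Bickel, Ritov and Rydén (1998) and Jensen and Petersen (1999) essentially requires a compact state space. For general state spaces, see Douc et al. (2011) on consistency and Huang, Li and Yao (2026) for an approach through a function-valued augmented chain. In our model the hidden transition law has an atom whose position depends on $B$, so we take the price jumps as missing data. The passage from complete to observed data follows the idea of Le Cam and Yang (1988) and Bickel and Ritov (1996), and the estimators are treated by the method of Ibragimov and Has'minskii (1981).

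Sections 2 and 3 introduce the notation and the model. Section 4 describes the characteristic function of the returns, and Section 5 deduces identifiability. Section 6 treats estimation and Section 7 gives examples. The longer proofs are in Appendix A.

## 2 Preliminaries

### 2.1 Notation

We write $\mathbb S_d$, $\mathbb S_d^+$ and $\mathbb S_d^{++}$ for the symmetric, positive semidefinite and positive definite real $d\times d$ matrices, and $\ge$ for the associated order. The transpose of $A$ is $A^*$, the centered normal density is $\varphi(\cdot\,;\Sigma)$, and $\operatorname{Log}$ is the principal logarithm. A dot denotes a directional derivative with respect to the parameter. The constants $c,\gamma>0$ and $\rho\in(0,1)$ may change from line to line. The *leading polynomial* of a nonzero real-analytic function is the first nonzero homogeneous term of its Taylor series at $0$.

We use the following theorem of Frobenius (see Eaton 1969). If a linear map $\mathcal P:\mathbb S_d\to\mathbb S_d$ satisfies $\det\mathcal PX=c_0\det X$ for all $X$, with $c_0\ne0$, then $\mathcal PX=\pm FXF^*$ for some invertible $F$.

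### 2.2 Lévy processes

Throughout,
$$L_t=W_t+\sum_{\tau_k\le t}\xi_k ,$$
where $W$ is a standard Brownian motion in $\mathbb R^d$. The points $(\tau_k,\xi_k)$ form an independent Poisson process with intensity $dt\,\nu(x)\,dx$, and $\lambda=\int\nu<\infty$. For $V\in\mathbb S_d^{++}$ we put
$$\nu^V(x)=\nu(V^{-1/2}x)\det V^{-1/2}.$$

## 3 The MUCOGARCH process

**Definition 3.1** (Stelzer 2010). Let $A,B$ be real $d\times d$ matrices, let $C\in\mathbb S_d^{++}$, and let $Y_0\in\mathbb S_d^+$ be independent of $L$. The MUCOGARCH process solves
$$dG_t=V_{t-}^{1/2}dL_t,\qquad V_t=C+Y_t,\qquad dY_t=(BY_{t-}+Y_{t-}B^*)\,dt+AV_{t-}^{1/2}\,d[L,L]^{\mathfrak d}_t\,V_{t-}^{1/2}A^*,$$
where $[L,L]^{\mathfrak d}_t=\sum_{\tau_k\le t}\xi_k\xi_k^*$.

In terms of the price jumps $X_k=V_{\tau_k-}^{1/2}\xi_k$,
$$Y_t=e^{Bt}Y_0e^{B^*t}+\sum_{\tau_k\le t}z_kz_k^*,\qquad z_k=e^{B(t-\tau_k)}AX_k. \tag{3.1}$$
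The process $G$ is unchanged if $A$ is replaced by $-A$, or $(A,C,Y_0,L)$ by $(A/c,C/c^2,Y_0/c^2,cL)$. Taking $W$ standard is therefore only a normalization of a Brownian covariance $\sigma_WI_d$ with $\sigma_W>0$. Combining this scaling with a change of time unit, which preserves all assumptions below, we take $\Delta=1$.

Given $Y_0$ and the jumps, the returns are independent and
$$\mathbf G_i\sim\mathcal N(J_i,\Sigma_i),\qquad J_i=\sum_{i-1<\tau_k\le i}X_k,\qquad \Sigma_i=\int_{i-1}^iV_t\,dt. \tag{3.2}$$

## 4 Fourier structure of the returns

We use three groups of assumptions. The first two suffice for identifiability.

**Assumptions a** (Lévy process).

* (a.1) $\nu$ is continuously differentiable, $\nu$ and $\nabla\nu$ are bounded, and $\int|x|\,|\nabla\nu(x)|\,dx<\infty$.
* (a.2) $\nu(0)>0$.

**Assumptions b** (Parameters).

* (b.1) $A$ is invertible.
* (b.2) All eigenvalues of $B$ have negative real part.

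**Assumptions c** (Parametric model). The parameter $\theta$ ranges over an open set $O\subset\mathbb R^q$.

* (c.1) $A_\theta,B_\theta,C_\theta$ are real-analytic in $\theta$ and satisfy Assumptions b. The function $\nu_\theta(x)$ is positive and real-analytic in $(\theta,x)$.
* (c.2) Locally uniformly in $\theta$, $\nu_\theta(x)$ decays faster than every power of $|x|$, and the first and second derivatives of $\log\nu_\theta(x)$ in $(\theta,x)$ grow at most polynomially in $x$.
* (c.3) For each $\theta$ there is $\Xi\in\mathbb S_d^{++}$ such that $\Xi B_\theta+B_\theta^*\Xi+\sigma_\theta A_\theta^*\Xi A_\theta$ is negative definite, where $\sigma_\theta$ is the largest eigenvalue of $\int xx^*\nu_\theta(x)\,dx$.
* (c.4) The true value $\theta_0$ is an interior point of a compact set $\Theta\subset O$. No other $\theta\in O$ has the same $(\pm A,B,C,\nu)$, and $(\dot A,\dot B,\dot C,\dot\nu)\ne0$ at $\theta_0$ in every nonzero direction.

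Assumptions c imply Assumptions a. Condition (c.3) is the first moment drift condition of Stelzer and Vestweber (2017). In the isotropic case it is assumption (f.7) of do Rêgo Sousa and Stelzer (2022). Condition (c.4) says that the parametrization is not redundant. Under Assumptions c, $Y$ has a unique stationary law $\pi_\theta$ (Lemma A.1). We fix a compact neighborhood $\Theta'\subset O$ of $\Theta$.

A *word* is a finite or bounded infinite sequence $\mathbf v=(v_1,v_2,\dots)$ of *letters* in $\mathbb R^d$, and $\mathbf v^k$ is its $k$-fold repetition. Let $v(t)=v_j$ for $t\in(j-1,j]$, with $v(t)=0$ after the last letter, and set
$$M_{\mathbf v}=\frac12\int_0^\infty e^{B^*t}v(t)v(t)^*e^{Bt}\,dt .$$
A finite word is *admissible* if no letter vanishes and $M_{\mathbf v}\in\mathbb S_d^{++}$.

**Lemma 4.1.** *For $r\ge d(d+1)/2$, the admissible words of length $r$ are open and dense in $\mathbb R^{dr}$. The set of matrices $M_{\mathbf v}$ with $\mathbf v$ admissible has nonempty interior.*

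*Proof.* By (b.2), each map $X\mapsto\int_{j-1}^je^{B^*t}Xe^{Bt}dt$ is invertible on $\mathbb S_d$, so the images of the matrices $vv^*$ span $\mathbb S_d$. We can thus choose $d(d+1)/2$ letters successively so that their contributions to $M_{\mathbf v}$ form a basis. Rescaling the letters gives an open cone, which must lie in $\mathbb S_d^{++}$. In particular $\det M_{\mathbf v}$ is a nonzero polynomial in $\mathbf v$ for each $r\ge d(d+1)/2$. $\square$

For $a\in\mathbb R^d$, $M\in\mathbb S_d^{++}$ and a continuous function $p$ of polynomial growth, define
$$Q_t(a,M)=A^*\Big(e^{B^*t}Me^{Bt}+\frac12\int_0^te^{B^*u}aa^*e^{Bu}du\Big)A,$$
$$\mathcal E_p(a,M)=\int_0^1\!\!\int_{\mathbb R^d}p(x)\,e^{ia^*x-x^*Q_t(a,M)x}\,dx\,dt .$$
For an admissible word of length $r$, put
$$\Lambda_p(\mathbf v)=\sum_{j=1}^r\mathcal E_p\big(v_j,M_{(v_{j+1},\dots,v_r,\mathbf v,\mathbf v,\dots)}\big),\qquad \chi_k=\mathbb E\exp\Big(is\sum_{j=1}^{kr}v_j^*\mathbf G_j\Big),$$
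where $s>0$ and the letters are continued periodically. In the next lemma, $x_{k,s}=o(s^{-n})$ means $\lim_{s\to\infty}s^n\limsup_{k\to\infty}|x_{k,s}|=0$.

**Lemma 4.2.** *Let Assumptions a and b hold, let $Y_0$ have any law, and let $\mathbf v$ be admissible. For all large $s$ there is a factorization $\chi_k=e^{k\kappa_k}\ell_k$, $k\ge1$, with the following properties.*

*(a) For fixed $s$, $\inf_k|\ell_k|>0$ and $\kappa_k-k^{-1}\sum_{j=2}^k\operatorname{Log}(\chi_j/\chi_{j-1})\to0$. Moreover,*
$$\kappa_k=-\frac{s^2}2\sum_{j=1}^rv_j^*Cv_j-\lambda r+s^{-d}\nu^C(0)\Lambda_1(\mathbf v)+o(s^{-d}). \tag{4.1}$$

*(b) Let a second model have the same $A,B,C,\lambda$, and let $(\nu'-\nu)^C$ be real-analytic with leading polynomial $p$ of degree $m$. Then $\kappa_k'-\kappa_k=s^{-d-m}\Lambda_p(\mathbf v)+o(s^{-d-m})$.*

*(c) Let Assumptions c hold and $Y_0\sim\pi_\theta$. For fixed $s$, the map $\theta\mapsto\ell_k$ is Lipschitz near $\theta_0$, uniformly in $k$. The expansion (4.1) may be differentiated at $\theta_0$. In a direction where $\dot A,\dot B,\dot C,\dot\lambda$ vanish and $\dot\nu^C$ has leading polynomial $p$ of degree $m$, we have $\dot\kappa_k=s^{-d-m}\Lambda_p(\mathbf v)+o(s^{-d-m})$.*

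A single summand can be recovered from the sums $\Lambda_p$.

**Lemma 4.3.** *Let $p$ be a homogeneous polynomial, let $\mathbf b$ be admissible and let $a\neq0$. Then*
$$\mathcal E_p(a,M_{\mathbf b})=\lim_{\varepsilon\downarrow0}\lim_{R\to\infty}\lim_{N\to\infty}\Big[\Lambda_p\big((R\mathbf b)^N,a,\mathbf b,(\varepsilon\mathbf b)^N\big)-\Lambda_p\big((R\mathbf b)^N,\mathbf b,(\varepsilon\mathbf b)^N\big)\Big].$$
*For $p=1$ the limits commute with differentiation in $(A,B)$.*

Lemmas 4.2 and 4.3 are proved in Appendix A. To invert $\mathcal E_p$, substitute $x=x_t:=A^{-1}e^{-Bt}z$. This gives
$$\mathcal E_p(a,M)=|\det A|^{-1}\int e^{-z^*Mz}\,\Psi_p(a,z)\,dz, \tag{4.2}$$
$$\Psi_p(a,z)=\int_0^1e^{-t\operatorname{tr}B}\,p(x_t)\exp\Big(ia^*x_t-\frac12\int_0^t(a^*e^{-Bu}z)^2du\Big)dt .$$

**Lemma 4.4.** *(a) Let $f$ be continuous and of polynomial growth. If $\int e^{-z^*Mz}f(z)\,dz=0$ for all $M$ in a nonempty open subset of $\mathbb S_d^{++}$, then $f$ is odd.*

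*(b) Let $p$ be a real homogeneous polynomial of degree $m$. The even part of $\Psi_p(a,\cdot)$ is $\Re\Psi_p$ for even $m$ and $i\Im\Psi_p$ for odd $m$. If $a^*z\ne0$, then*
$$\zeta^{2-m}e^{-i\zeta a^*A^{-1}z}\,\Psi_p(a,\zeta z)\longrightarrow\frac{2p(A^{-1}z)}{(a^*z)^2},\qquad\zeta\to\infty, \tag{4.3}$$
*and the first derivatives in $(A,B,z)$ converge as well.*

*Proof.* (a) Differentiating in $M$ shows that all moments of the even part of $e^{-z^*Mz}f(z)$ vanish. Its Fourier transform is entire, hence zero.

(b) The first claim follows from $\Psi_p(a,-z)=(-1)^m\overline{\Psi_p(a,z)}$. For (4.3), substitute $t=\zeta^{-2}t'$. Since $\int_0^t(a^*e^{-Bu}z)^2du\ge ct$ on $[0,1]$, the integrand and its first derivatives are bounded by a multiple of $(1+t')e^{-ct'}$. The remaining phase $\zeta a^*(x_t-x_0)$ and its derivatives are $O(t'/\zeta)$. Dominated convergence applies. $\square$

## 5 Identifiability of the MUCOGARCH process

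### 5.1 Identifiability from the law of the returns

**Theorem 5.1.** *Let $(A,B,C,\nu)$ and $(A',B',C',\nu')$ satisfy Assumptions a and b, with arbitrary laws of the initial volatilities. Suppose that the two sequences of returns have the same law for some $\Delta>0$. Then*
$$A'=\pm A,\qquad B'=B,\qquad C'=C,\qquad\lambda'=\lambda .$$
*If $\nu$ and $\nu'$ are real-analytic on $\mathbb R^d$, then also $\nu'=\nu$.*

*Proof. Step 1: $C$ and $\lambda$.* Let $\mathbf v$ be admissible for both models. Lemma 4.2(a) gives $\kappa_k-\kappa_k'\to0$ for every large $s$. Compare the terms of order $s^2$, $1$ and $s^{-d}$ in (4.1). By Lemma 4.1 we obtain $C'=C$, $\lambda'=\lambda$ and $\nu(0)\Lambda_1=\nu'(0)\Lambda_1'$. Lemma 4.3 and continuity in $a$ then give
$$\nu(0)\,\mathcal E_1(a,M_{\mathbf b})=\nu'(0)\,\mathcal E_1'(a,M_{\mathbf b}') \tag{5.1}$$
for all $a$ and all $\mathbf b$ admissible for both models.

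*Step 2: a congruence.* By (4.2), $\mathcal E_1(0,M)$ is a positive constant times $\det M^{-1/2}$. Hence $\det M_{\mathbf b}'=c_0\det M_{\mathbf b}$ with $c_0>0$. This is a polynomial identity, so it holds for all words of length at least $d(d+1)/2$.

Put $P_{\mathbf b}=M_{\mathbf b}^{-1}$ and define operators on $\mathbb S_d$ by
$$\mathcal LX=BX+XB^*,\qquad\mathcal K=\int_0^1e^{-u\mathcal L}du .$$
By (b.2), $\mathcal K$ is invertible. Prefixing a letter to $\mathbf b$ gives
$$M_{(a,\mathbf b)}=e^{B^*}\Big(M_{\mathbf b}+\frac12\int_0^1e^{-B^*u}aa^*e^{-Bu}du\Big)e^B,$$
and therefore
$$\frac{\det M_{(a,\mathbf b)}}{\det M_{\mathbf b}}=e^{2\operatorname{tr}B}\Big(1+\tfrac12a^*(\mathcal KP_{\mathbf b})a+O(|a|^4)\Big). \tag{5.2}$$
The left side is the same in both models. So $\operatorname{tr}B'=\operatorname{tr}B$ and $P'_{\mathbf b}=\mathcal K'^{-1}\mathcal KP_{\mathbf b}$. By Lemma 4.1, the map $\mathcal K'^{-1}\mathcal K$ multiplies determinants by $1/c_0$ on an open set, and hence everywhere. Frobenius' theorem and positivity give
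$$\mathcal K'^{-1}\mathcal KP=FPF^*,\qquad P\in\mathbb S_d,$$
for some invertible $F$.

*Step 3: $F$ and $A$.* Insert $M'_{\mathbf b}=(F^{-1})^*M_{\mathbf b}F^{-1}$ into (5.1) and (4.2). By Lemma 4.4(a),
$$\Re\Psi_1'(a,Fz)=c_1\Re\Psi_1(a,z)\qquad\text{for all }a,z .$$
Taking $a=0$ shows $c_1=1$, because the traces agree. If $a^*z$ and $a^*Fz$ are nonzero, (4.3) yields
$$\frac{\cos(\zeta a^*A'^{-1}Fz)}{(a^*Fz)^2}-\frac{\cos(\zeta a^*A^{-1}z)}{(a^*z)^2}\longrightarrow0,\qquad\zeta\to\infty .$$
The amplitudes and the absolute frequencies must agree. Thus $(a^*Fz)^2=(a^*z)^2$ and $(a^*A'^{-1}Fz)^2=(a^*A^{-1}z)^2$, identically in $(a,z)$. Polynomials with equal squares agree up to sign, so $F=\pm I_d$ and $A'=\pm A$.

*Step 4: $B$.* We now have $\mathcal K'=\mathcal K$ and $P'_{\mathbf b}=P_{\mathbf b}$. Since $P_{(0,\mathbf b)}=e^{-\mathcal L}P_{\mathbf b}$, also $e^{-\mathcal L'}=e^{-\mathcal L}$. The identity
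$$\mathcal L=(\mathrm{id}-e^{-\mathcal L})\,\mathcal K^{-1} \tag{5.3}$$
gives $\mathcal L'=\mathcal L$. So $w=(B'-B)x$ satisfies $wx^*+xw^*=0$ for every $x$, which forces $B'=B$.

*Step 5: $\nu$.* Suppose $\nu'\ne\nu$ are real-analytic, and let $p$ be the leading polynomial of $(\nu'-\nu)^C$. Lemma 4.2(b) gives $\Lambda_p=0$. By Lemmas 4.3 and 4.4(a), the even part of $\Psi_p(a,\cdot)$ vanishes. Given $z\neq0$, choose $a$ with $a^*z\ne0$ and $a^*A^{-1}z\ne0$. Then (4.3) forces $p(A^{-1}z)=0$. Hence $p=0$, a contradiction. $\square$

**Remark 5.2.** Identity (5.3) explains the absence of aliasing. The Brownian part of a return reveals the time integral of the volatility flow as well as its value after one period, so no matrix logarithm is needed.

### 5.2 Identifiability from finitely many bounded moments

Estimation at rate $\sqrt n$ requires a quantitative version of Theorem 5.1.

**Theorem 5.3.** *Under Assumptions c there is a bounded vector-valued function $\psi$ of finitely many consecutive returns whose stationary mean $\bar\psi_\theta$ satisfies*
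$$|\bar\psi_\theta-\bar\psi_{\theta_0}|\ge c\,|\theta-\theta_0|,\qquad\theta\in\Theta'.$$

*Proof.* Enumerate the functions $\exp(i\sum_ju_j^*\mathbf G_j)$ with finitely many rational $u_j$. Their stationary means are continuous in $\theta$ by Lemma A.3. Suppose no finite collection has the stated property. Then there are $\theta_n\neq\theta_0$ in $\Theta'$ along which each mean differs from its value at $\theta_0$ by $o(|\theta_n-\theta_0|)$. A limit point other than $\theta_0$ would contradict Theorem 5.1 and (c.4). So we may assume that $\theta_n\to\theta_0$ and that $(\theta_n-\theta_0)/|\theta_n-\theta_0|$ converges. Dots refer to the limiting direction.

Let $\mathbf v$ be rational and admissible, and let $s$ be a large integer. The difference quotients of $\chi_k=e^{k\kappa_k}\ell_k$ along $\theta_n$ tend to zero. By Lemma 4.2, $k\dot\kappa_k$ is therefore bounded in $k$, so $\dot\kappa_k\to0$. Differentiating (4.1) shows that $\dot C=0$, $\dot\lambda=0$, and that $\nu^C(0)\Lambda_1(\mathbf v)$ has derivative zero. By continuity the last statement holds for all admissible $\mathbf v$. By Lemma 4.3,
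$$\nu^C(0)\,\mathcal E_1(a,M_{\mathbf b})\ \text{ has derivative zero for all $a$ and all admissible }\mathbf b. \tag{5.4}$$

Taking $a=0$ shows that the derivative of $\log\det M_{\mathbf b}$ does not depend on $\mathbf b$. So (5.2) has derivative zero. This gives $\operatorname{tr}\dot B=0$ and $\dot P_{\mathbf b}=\mathcal DP_{\mathbf b}$, where $\mathcal D=-\mathcal K^{-1}\dot{\mathcal K}$. The derivative of $\det$ at $P$ in the direction $\mathcal DP$ is thus a fixed multiple of $\det P$, first on an open set and then everywhere. Hence each $e^{t\mathcal D}$ multiplies determinants by a constant. By Frobenius' theorem, $\mathcal D$ lies in the Lie algebra of the group of congruences, that is, $\mathcal DP=HP+PH^*$ for some matrix $H$.

To first order, $M_{\mathbf b}$ therefore moves like $e^{-tH^*}M_{\mathbf b}e^{-tH}$. Let $\Psi_{1,t}$ denote $\Psi_1$ at distance $t$ from $\theta_0$ in our direction. By (5.4), (4.2) and Lemma 4.4(a), the function $c(t)\,\Re\Psi_{1,t}(a,e^{tH}z)$ has derivative zero at $t=0$. Here $c(t)>0$ does not depend on $(a,z)$, and the case $a=0$ shows that its derivative vanishes.

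Take $a^*z\ne0$ and $\alpha_0\ne0$, where $\alpha_t=a^*A_t^{-1}e^{tH}z$, and write $\zeta^2\Psi_{1,t}(a,\zeta e^{tH}z)=e^{i\zeta\alpha_t}b_t(\zeta)$. Then
$$\Re\big[e^{i\zeta\alpha_0}\big(i\zeta\dot\alpha\,b_0(\zeta)+\dot b(\zeta)\big)\big]=0 .$$
By (4.3), $b_0(\zeta)\to2/(a^*z)^2$ and $\dot b(\zeta)\to-4a^*Hz/(a^*z)^3$. It follows first that $\dot\alpha=0$ and then that $a^*Hz=0$. So $H=0$ and $\dot A=0$. As in Step 4, $\mathcal K$ and $e^{-\mathcal L}$ have derivative zero, and (5.3) gives $\dot B=0$. Finally, Lemma 4.2(c) and the argument of Step 5 give $\dot\nu=0$. This contradicts (c.4). $\square$

## 6 Likelihood based estimation of the MUCOGARCH process

### 6.1 Maximum likelihood and Bayes estimators

Let $\mathbb P_{\theta,y}$ be the law of the process started at $Y_0=y$. By (3.2), the exact likelihood for $Y_0=0$ is
$$\mathbb L_n(\theta)=\mathbb E_{\theta,0}\Big[\prod_{i=1}^n\varphi(g_i-J_i;\Sigma_i)\Big]\Big|_{g_i=\mathbf G_i}.$$
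It is positive, and it is continuous in $\theta$ by Scheffé's lemma and the bound $\Sigma_i\ge C$. Let $\hat\theta_n$ be a measurable maximizer over $\Theta$, and put $Z_n(h)=\mathbb L_n(\theta_0+h/\sqrt n)/\mathbb L_n(\theta_0)$.

**Theorem 6.1.** *Let Assumptions c hold. Let the data be generated with parameter $\theta_0$ and any law of $Y_0$, for instance the stationary one. Then there are a positive definite matrix $\mathcal I$ and statistics $\Gamma_n\xrightarrow{d}\mathcal N(0,\mathcal I)$ with the following properties.*

*(a) Uniformly for $h$ in compact sets, $\log Z_n(h)=h^*\Gamma_n-\frac12h^*\mathcal Ih+o_P(1)$.*

*(b) $\sqrt n(\hat\theta_n-\theta_0)=\mathcal I^{-1}\Gamma_n+o_P(1)\xrightarrow{d}\mathcal N(0,\mathcal I^{-1})$.*

*(c) For a continuous positive prior density on $\Theta$, the posterior law of $\sqrt n(\theta-\hat\theta_n)$ tends to $\mathcal N(0,\mathcal I^{-1})$ in total variation, in probability. The posterior mean has the expansion in (b).*

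By (a), the family $(\mathbb P_{\theta,0})$ is locally asymptotically normal. Hájek's convolution theorem shows that no regular estimator has a smaller asymptotic covariance than $\mathcal I^{-1}$, so both estimators are efficient.

### 6.2 The complete data

Let $\mathbf H_i$ consist of $\mathbf G_i$ and the times and sizes of the price jumps in $(i-1,i]$. Let $\mathcal F_n$ and $\mathcal G_n$ be generated by $\mathbf H_1,\dots,\mathbf H_n$ and by $\mathbf G_1,\dots,\mathbf G_n$, respectively. Given $Y_0=y$, the variable $\mathbf H_1$ has density
$$g_\theta(y,\mathbf H_1)=e^{-\lambda}\prod_{\tau_k\le1}\nu^{V_{\tau_k-}}(X_k)\cdot\varphi(\mathbf G_1-J_1;\Sigma_1) \tag{6.1}$$
with respect to a fixed measure. For $Y_0=0$, formula (3.1) expresses $Y_i=Y_i(\theta)$ through the complete data. Put
$$\eta_i(\theta)=\nabla_\theta\big[\log g_\theta(Y_{i-1}(\theta),\mathbf H_i)\big],\qquad S_n(\theta)=\sum_{i\le n}\eta_i(\theta),\qquad S_n=S_n(\theta_0).$$
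Let $Z_n^c(h)$ be the complete data likelihood ratio. We write $\mathbb P=\mathbb P_{\theta_0,0}$, and $\mathbb P_\pi$ for the stationary law at $\theta_0$. A *local sequence* of range $r$ is a bounded sequence of the form $f_i=f(Y_{i-r},\mathbf H_{i-r+1},\dots,\mathbf H_i)$.

The next three lemmas hold under Assumptions c and are proved in Appendix A.

**Lemma 6.2.** *(a) For every $\varepsilon>0$ there is a local sequence $(f_i)$, consisting of martingale differences under every initial law, with $\limsup_nn^{-1}\mathbb E|S_n-\sum_{i\le n}f_i|^2\le\varepsilon$.*

*(b) The limit $\mathcal J=\lim n^{-1}\mathbb ES_nS_n^*$ exists. Under $\mathbb P$, $S_n/\sqrt n\xrightarrow d\mathcal N(0,\mathcal J)$ and*
$$\log Z^c_n(h)=h^*S_n/\sqrt n-\tfrac12h^*\mathcal Jh+o_P(1).$$

**Lemma 6.3.** *Let $(f_i)$ be local of range $r$ and let $\beta>0$. For $k\ge 1$ and $k+r\le i\le l-k$,*
$$\mathbb E_\pi\big|\mathbb E_\pi[f_i\mid\mathcal G_l,Y_0,Y_l]-\mathbb E_\pi[f_i\mid\mathcal G_l]\big|\le c\,k^{-\beta},$$
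*where $c$ does not depend on $i,k,l$.*

The third lemma provides high moments of the score without assuming high moments of the returns.

**Lemma 6.4.** *Let $R>0$ and $\Omega_n=\{\sum_{i\le n}|\mathbf G_i|^2\le Rn\}$. For every $\beta\ge1$,*
$$\sup_{\theta\in\Theta'}\mathbb E_{\theta,0}\big[|S_n(\theta)|^{2\beta}\,1_{\Omega_n}\big]\le c\,n^\beta .$$

### 6.3 Asymptotic properties: proof of Theorem 6.1

We work under $\mathbb P$ until the last step.

*Step 1: splitting the score.* Put $\Gamma_n=\mathbb E[S_n\mid\mathcal G_n]/\sqrt n$ and $\Gamma_n^\perp=S_n/\sqrt n-\Gamma_n$. Take $(f_i)$ from Lemma 6.2(a) and cut time into blocks of length $l$. For block $j$ define:

* $T_j$, the sum of those $f_i$ whose arguments lie in the block;
* $T_j^+$, the conditional expectation of $T_j$ given the returns of the block and the values of $Y$ at its two ends;
* $T_j^-$, a bounded function of the returns of the block that is a version of the conditional expectation of $T_j$ given these returns under $\mathbb P_\pi$.

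Under $\mathbb P_\pi$ the variables $T_j^+-T_j^-$ are centered. Summing Lemma 6.3 over $i$, with $\beta=8$, bounds their $L^4$ norm uniformly in $l$. Davydov's covariance inequality and Lemma A.1 give
$$\limsup_nn^{-1}\mathbb E_\pi\Big|\sum_{j\le n/l}(T_j^+-T_j^-)\Big|^2\le c/l .$$
The same holds under $\mathbb P$, since for fixed $l$ the summands are bounded and the chain converges geometrically fast. The $f_i$ not used in any $T_j$ are orthogonal and also contribute $O(1/l)$. So, by taking $\varepsilon$ small and then $l$ large, the error in
$$\frac{S_n}{\sqrt n}\approx\frac1{\sqrt n}\sum_jT_j^-+\frac1{\sqrt n}\sum_j(T_j-T_j^+) \tag{6.2}$$
can be made to have arbitrarily small upper limit in $L^2$.

The first term in (6.2) is $\mathcal G_n$-measurable. By Lemma A.1 it is asymptotically centered normal, with convergence of second moments. Given $\mathcal G_n$ and all $Y_{jl}$, the summands of the second term are independent, centered and bounded, and their conditional covariances obey the law of large numbers. Its conditional characteristic function therefore converges in probability to a fixed centered normal one. This remains true when we condition on $\mathcal G_n$ only.

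Conditional expectation contracts $L^2$, so the two terms approximate $\Gamma_n$ and $\Gamma_n^\perp$, respectively. As the error is arbitrarily small, $\mathcal I=\lim\mathbb E\Gamma_n\Gamma_n^*$ exists, $\Gamma_n\xrightarrow d\mathcal N(0,\mathcal I)$, and by orthogonality
$$\mathbb E\big[e^{it^*\Gamma_n^\perp}\mid\mathcal G_n\big]\xrightarrow{P}e^{-t^*(\mathcal J-\mathcal I)t/2}. \tag{6.3}$$

*Step 2: part (a) for fixed $h$.* We have $Z_n(h)=\mathbb E[Z_n^c(h)\mid\mathcal G_n]$. The variables $Z_n^c(h)$ have mean one and converge in law to a variable of mean one, so they are uniformly integrable. Replacing $Z_n^c$ by $Z_n^c\wedge R$ thus changes $Z_n$ by an amount that is small in $L^1$, uniformly in $n$, when $R$ is large.

The functions $w\mapsto e^{x+h^*w}\wedge R$ are bounded and Lipschitz uniformly in $x\in\mathbb R$. By Lemma 6.2(b) and (6.3),
$$\mathbb E[Z_n^c\wedge R\mid\mathcal G_n]=\int\big(e^{h^*\Gamma_n+h^*w-h^*\mathcal Jh/2}\wedge R\big)\,\mathcal N(0,\mathcal J-\mathcal I)(dw)+o_P(1).$$
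Letting $R\to\infty$ and using the tightness of $\Gamma_n$ gives the expansion.

*Step 3: $\mathcal I$ is nonsingular.* Let $\hat\psi_n$ be the sample mean of the function in Theorem 5.3, and put
$$\Omega_n'=\Omega_n\cap\{\sqrt n\,|\hat\psi_n-\bar\psi_{\theta_0}|\le R\}.$$
By Markov's inequality, $\mathbb P(\Omega_n')\ge1-c/R$. For $\theta=\theta_0+h/\sqrt n\in\Theta'$, Theorem 5.3 and Lemma A.1(c) give, for every $\beta$,
$$\mathbb E[Z_n(h)1_{\Omega_n'}]=\mathbb P_{\theta,0}(\Omega_n')\le c_{\beta,R}(1+|h|)^{-\beta}. \tag{6.4}$$
If $\mathcal Ih=0$ with $h\ne0$, Step 2 would give $Z_n(th)\to1$ in probability for every $t$. This contradicts (6.4) for large $t$.

*Step 4: uniform bounds.* Fix an even integer $b>q$. We use the conditional Minkowski inequality, differentiation of $(Z^c_n)^{1/b}$ and Lemma 6.4. If the segment from $h$ to $h'$ lies in $\sqrt n(\Theta'-\theta_0)$, they give
$$\mathbb E\big[|Z_n^{1/b}(h)-Z_n^{1/b}(h')|^b1_{\Omega_n}\big]\le\mathbb E\big[|Z_n^c(h)^{1/b}-Z_n^c(h')^{1/b}|^b1_{\Omega_n}\big]\le c\,|h-h'|^b .$$
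Let $\mathcal Q$ be a unit cube meeting $\sqrt n(\Theta-\theta_0)$, with $n$ large. By Kolmogorov's continuity theorem, the $b$th moment of the $\delta$-modulus of continuity of $Z_n^{1/b}1_{\Omega'_n}$ on $\mathcal Q$ is at most $c\delta^\alpha$, for some $\alpha>0$. With Step 2 this proves (a).

Comparison with a grid of mesh $\delta$ and (6.4) give
$$\mathbb E\sup_{\mathcal Q}Z_n1_{\Omega_n'}\le c\,\delta^{-q}(1+\operatorname{dist}(0,\mathcal Q))^{-\beta}+c\,\delta^\alpha .$$
After optimizing $\delta$, the bound decays faster than every power of the distance. Summing over cubes, we see that $\sup_{|h|>t}Z_n(h)$ and $\int_{|h|>t}(1+|h|)Z_n(h)\,dh$, taken over $\sqrt n(\Theta-\theta_0)$, tend to zero in probability as $t\to\infty$, uniformly in large $n$.

Since $Z_n(0)=1$, the maximizer of $Z_n$ is tight, and (a) gives (b). We also obtain
$$\int(1+|h|)\,\big|Z_n(h)-e^{h^*\Gamma_n-h^*\mathcal Ih/2}\big|\,dh\xrightarrow P0,$$
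where $Z_n$ is set to zero outside $\sqrt n(\Theta-\theta_0)$. This gives (c).

*Step 5: other initial laws.* For the same complete data, the initial values $y$ and $0$ lead to states at time $i$ that differ by $e^{Bi}ye^{B^*i}$. By Lemma A.2, the Hellinger distance between the two conditional laws of $\mathbf H_{i+1}$ is at most $c\|y\|e^{-\gamma i}$. Locally equivalent laws with square summable conditional Hellinger distances are equivalent (Shiryaev 1996, Section VII.6). So the law of the data under any initial distribution is absolutely continuous with respect to $\mathbb P$.

All statements about convergence in probability carry over, and so does the approximation of $\Gamma_n$ by the first term of (6.2). That term has the same normal limit under every initial law. $\square$

## 7 Examples

**Example 7.1** (Normal jumps). Let $\nu=\lambda\varphi(\cdot-\mu;\Sigma)$, with $\lambda,\mu,\Sigma$ and all entries of $A,B,C$ unknown. Conditions (c.1), (c.2) and (c.4) hold once $A$ is invertible with its sign fixed, $B$ is stable, and $\theta_0$ is interior. Only (c.3) remains to be checked.

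The first example of do Rêgo Sousa and Stelzer (2022) has $\lambda=4$, $\mu=0$, $\Sigma=I_2/4$ and
$$A=\begin{pmatrix}0.85&0.10\\-0.10&0.75\end{pmatrix},\qquad B=\begin{pmatrix}-2.43&0.05\\0.05&-2.42\end{pmatrix}.$$
Here (c.3) holds with $\Xi=I_2$. If $B$ is replaced by $B/4$, their sufficient condition for asymptotic normality fails. Condition (c.3) still holds, because
$$\tfrac14(B+B^*)+A^*A=\begin{pmatrix}-0.4825&0.035\\0.035&-0.6375\end{pmatrix}$$
is negative definite. Theorem 6.1 thus applies in both cases, provided the Brownian part is kept.

**Example 7.2** (Rotating volatility). Let $d=2$, $A=\alpha I_2$ with $\alpha\neq0$, and
$$B=\begin{pmatrix}-\beta&-\omega\\ \omega&-\beta\end{pmatrix},\qquad\beta>0 .$$For isotropic noise, the frequencies $\omega$ and $\omega+\pi/\Delta$ give the same one-period decay operator for the autocovariance of the squared returns. By Theorem 5.1 they nevertheless give different laws of the returns.

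## Appendix A: Proofs

### A.1 Auxiliary results

In this subsection Assumptions c hold, and constants are uniform in $\theta\in\Theta'$. Put $u_i=1+\|Y_i\|$. The Wishart argument in the first lemma is that of Stelzer and Vestweber (2017).

**Lemma A.1.** *(a) Let $K\subset\mathbb S_d^+$, $K'\subset\mathbb S_d$ and $K''\subset\mathbb R^{dm}$ be compact. Suppose $z-e^{Bm}ye^{B^*m}\ge\delta I_d$ for all $y\in K$, $z\in K'$ and some $\delta>0$. Then for $y\in K$, the law of $(\mathbf G_1,\dots,\mathbf G_m,Y_m)$ under $\mathbb P_{\theta,y}$ dominates a fixed positive multiple of Lebesgue measure on $K''\times K'$. On the event of at least $d$ jumps this law is absolutely continuous.*

*(b) There is a unique stationary law $\pi_\theta$, with uniformly bounded first moment. For $|f(y)|\le1+\|y\|$,*
$$|\mathbb E_{\theta,y}f(Y_n)-\pi_\theta f|\le c\rho^n(1+\|y\|).$$

*(c) Under $\mathbb P_{\theta,0}$ and under the stationary law, a local sequence is geometrically $\alpha$-mixing. Sums of $n$ equally spaced terms, centered at the stationary mean, have $L^\beta$ norm $O(\sqrt n)$ for every $\beta$. They satisfy the central limit theorem under every initial law.*

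*Proof.* (a) Given that there are exactly $d$ jumps, and given their times, $(z_1,\dots,z_d,\mathbf G_1,\dots,\mathbf G_m)$ has a density that is bounded below on bounded sets. The map $(z_k)\mapsto\sum z_kz_k^*$ carries Lebesgue measure to a multiple of $\det(z)^{-1/2}dz$ on $\mathbb S_d^{++}$. This proves the first claim. With more than $d$ jumps, the $z_k$ still have a joint density, and the image measure is again absolutely continuous.

(b) Locally in $\theta$ one matrix $\Xi$ serves in (c.3), and Dynkin's formula gives $\mathbb E_{\theta,y}\operatorname{tr}(\Xi Y_1)\le\rho\operatorname{tr}(\Xi y)+c$. Part (a), with $m=1$ and $K'=\{RI_d\le z\le2RI_d\}$ for large $R$, gives a minorization on every bounded set. Harris' theorem yields the bound, with constants depending only on those of the drift and the minorization (Hairer and Mattingly 2011). Compactness makes them uniform.

(c) Mixing follows from (b). The rest follows from the moment inequality and the central limit theorem for bounded, geometrically mixing sequences (Doukhan 1994, Sections 1.4 and 1.5), together with convergence in total variation. $\square$

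Choose $\gamma$ so that $e^{Bt}$ and its first two $\theta$-derivatives are $O(e^{-\gamma t/2})$. Put
$$U_i=1+\sum_{\tau_k\le i}e^{-\gamma(i-\tau_k)}|X_k|^2,$$
which does not depend on $\theta$ as a function of the complete data. Since $A$ is invertible, the $|X_k|^2$ in the $j$th interval sum to at most $cu_j$. Hence, for $Y_0=0$,
$$\|Y_i\|+\|\dot Y_i\|+\|\ddot Y_i\|\le cU_i,\qquad U_i\le c\sum_{j\le i}e^{-\gamma(i-j)}u_j . \tag{A.1}$$
By Lemma A.1(b), $\mathbb E_{\theta,0}U_i\le c$, and the sequences $(u_i)$ and $(U_i)$ are uniformly integrable under $\mathbb P$.

**Lemma A.2.** *There are variables $\zeta_i$, whose conditional moments of all orders given the past are uniformly bounded, such that*
$$u_i\le\zeta_iu_{i-1},\qquad\|D_y\log g_\theta(Y_{i-1},\mathbf H_i)\|\le\zeta_i,\qquad|\eta_i|\le\zeta_iU_{i-1}^{1/2}.$$
*The jumps up to time $i-r$ contribute, through $\dot Y_{i-1}$, at most $\zeta_ie^{-\gamma r/2}U_{i-r}^{1/2}$ to $\eta_i$. The map $(\theta,y)\mapsto g_\theta(y,\cdot)^{1/2}$ is continuously differentiable into $L^2$, and the $\eta_i$ are martingale differences.*

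*Proof.* Say that a perturbation $\dot V$ of $V$ has *size* at most $\varsigma$ if
$$|a^*\dot Vb|\le\varsigma\big(|a|\,|V^{1/2}b|+|b|\,|V^{1/2}a|\big)\qquad\text{for all }a,b .$$
In an eigenbasis of $V^{1/2}$, with eigenvalues $r_j$, the derivative of $V^{1/2}$ has entries $\dot V_{jl}/(r_j+r_l)$. Its norm is thus at most $c\varsigma$. If $\dot V_t$ has size at most $\varsigma$ throughout the $i$th interval, the Cauchy–Schwarz inequality also gives $\|\Sigma_i^{-1/2}\dot\Sigma_i\Sigma_i^{-1/2}\|\le c\varsigma$. By (c.2), the resulting derivative of the logarithm of (6.1) is at most $\varsigma\zeta_i$, where
$$\zeta_i=c\big(1+|\Sigma_i^{-1/2}(\mathbf G_i-J_i)|^2\big)\prod_{i-1<\tau_k\le i}c\,(1+|\xi_k|)^c .$$
All moments of $\zeta_i$ are bounded, by the exponential formula for Poisson processes. The same variable bounds the contribution of $\dot\nu$ and $\dot\lambda$. It also bounds $u_i/u_{i-1}$, since a jump multiplies $1+\|Y\|$ by at most $1+c|\xi_k|^2$.

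As $V\ge C$, every $\dot V$ has size at most $c\|\dot V\|$. This handles $\dot C$ and the derivative in $y$. As $\sum z_kz_k^*\le V$, any subsum of $\sum(\dot z_kz_k^*+z_k\dot z_k^*)$ has size at most $(\sum|\dot z_k|^2)^{1/2}$, with the same range of summation. We have $|\dot z_k|^2\le ce^{-\gamma(t-\tau_k)}|X_k|^2$, and $U_i/U_{i-1}$ is bounded by a product of the above type. The stated bounds follow after enlarging $c$.

Finally, $g$ is pointwise continuously differentiable and its scores have locally bounded fourth moments. The Fisher information is therefore continuous, which gives differentiability in $L^2$ and centered scores. $\square$

**Lemma A.3.** *The stationary mean of a bounded function of finitely many returns is continuous in $\theta$. If $f(\theta,y)$ and its first derivatives are bounded by $b$ for $\theta$ in a ball, then $\theta\mapsto\pi_\theta f(\theta,\cdot)$ is $cb$-Lipschitz on that ball.*

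*Proof.* By Lemma A.1(b), the mean in the first claim is a uniform limit of means under $\mathbb P_{\theta,0}$, and these are continuous.

For the second claim, differentiate $\mathbb E_{\theta,0}f(\theta,Y_n(\theta))$. The derivative of the integrand contributes at most $cb\,\mathbb E_{\theta,0}U_n\le cb$. The derivative of the density contributes
$$\sum_{i\le n}\mathbb E_{\theta,0}\big[\eta_i\big(\mathbb E_{\theta,0}[f\mid\mathcal F_i]-\pi_\theta f\big)\big].$$
The inner difference is at most $cb\min(1,\rho^{n-i}u_i)\le cb(\rho^{n-i}u_i)^{1/2}$. By the Cauchy–Schwarz inequality the sum is at most $cb$. Let $n\to\infty$. $\square$

### A.2 Proof of Lemma 4.2

*Transfer operators.* For $\tau\in[0,r]$ and the periodically continued word, put
$$M_k(\tau)=\frac12\int_\tau^{kr}e^{B^*(t-\tau)}v(t)v(t)^*e^{B(t-\tau)}dt,\qquad w_k(\tau,x)=e^{isv(\tau)^*x-s^2x^*A^*M_k(\tau)Ax},$$
$$\mathcal T_k\phi(y)=e^{\lambda r}\,\mathbb E_y\Big[\phi(Y_r)\prod_{\tau_j\le r}w_k(\tau_j,X_j)\Big].$$
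By (3.1), (3.2) and the Markov property,
$$\chi_k=e^{-k\vartheta}\,\mathbb E\big[e^{-s^2\operatorname{tr}(M_k(0)Y_0)}\,\mathcal T_k\cdots\mathcal T_11(Y_0)\big],\qquad\vartheta=\frac{s^2}2\sum_{j=1}^rv_j^*Cv_j+\lambda r . \tag{A.2}$$
Conditioning on the jump times gives
$$\mathcal T_k=\Phi_r+\mathcal R_k,\qquad\mathcal R_k=\sum_{n\ge1}\int_{0<t_1<\dots<t_n<r}\Phi_{t_1}\mathcal A_{t_1}\Phi_{t_2-t_1}\cdots\mathcal A_{t_n}\Phi_{r-t_n}\,dt, \tag{A.3}$$
where
$$\Phi_t\phi(y)=\phi(e^{Bt}ye^{B^*t}),\qquad\mathcal A_t\phi(y)=\int\nu^{C+y}(x)\,w_k(t,x)\,\phi(y+Axx^*A^*)\,dx .$$

*Norms.* Choose $\Xi\in\mathbb S_d^{++}$ with $\Xi B+B^*\Xi$ negative definite. Let $|y|$ be the operator norm of $\Xi^{1/2}y\,\Xi^{1/2}$, so that $|e^{Bt}ye^{B^*t}|\le e^{-\gamma t}|y|$. Measuring derivatives in this norm, set
$$[\phi]_1=\sup_ye^{-2|y|}|D\phi(y)|,\qquad[\phi]_2=\sup_ye^{-|y|}\big(|D\phi(y)|+|D^2\phi(y)|\big),\qquad\|\phi\|_j=|\phi(0)|+[\phi]_j .$$
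The pair of norms is used as in Keller and Liverani (1999), and $j=2$ is needed only under Assumptions c. We have $\Phi_t\phi(0)=\phi(0)$ and $[\Phi_t\phi]_j\le e^{-\gamma t}[\phi]_j$. Also $|\phi(y)-\phi(0)|$ is at most $e^{2|y|}[\phi]_1$ and at most $e^{|y|}[\phi]_2$.

On $\{V\ge C\}$, the matrix $V^{-1/2}$ and the derivatives of $V^{1/2}$ are bounded. With $\xi=V^{-1/2}x$ it follows that
$$|D_V^j\nu^V(x)|\le c\det V^{-1/2}\sum_{n\le j}|\xi|^n|D^n\nu(\xi)| . \tag{A.4}$$

For $k\ge2$, admissibility gives $M_k(\tau)\ge cI_d$, so $|w_k|\le e^{-cs^2|x|^2}$. For large $s$ this factor absorbs the increase of the weights caused by a jump, and $\|\mathcal A_t\|_{j\to j}\le cs^{-d}$. By (A.3),
$$\|\mathcal R_k\|_{j\to j}\le cs^{-d},\qquad\mathcal R_k1(0)=\omega_k+O(s^{-2d}),\qquad\omega_k=\int_0^r\!\!\int\nu^C(x)w_k(t,x)\,dx\,dt . \tag{A.5}$$
As $k\to\infty$, $\omega_k\to s^{-d}\Lambda_{\nu^C(\cdot/s)}(\mathbf v)$, and the parameter derivatives converge too.

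For $k=1$ and $t<r$ we have $M_1(t)\neq0$. Hence $|w_1(t,x)|\le\exp(-cs^2\|M_1(t)\|(e^*\xi)^2)$ for a unit vector $e$ depending on $V$. The integral of this bound against an integrable function of $\xi$ tends to zero as $s\to\infty$, uniformly in $e$. By (A.4), the norm of $\mathcal A_t$ on the unweighted space $C_b^j$ is bounded and tends to zero. So (A.3) gives $\|\mathcal T_11-1\|_j\to0$.

*Proof of (a).* Define $\phi_0=1$, $\mu_k=\mathcal T_k\phi_{k-1}(0)$ and $\phi_k=\mathcal T_k\phi_{k-1}/\mu_k$. For $k\ge2$, large $s$ and $[\phi_{k-1}]_j\le1$, (A.5) gives $|\mu_k-1|\le cs^{-d}$ and $[\phi_k]_j\le\rho[\phi_{k-1}]_j+cs^{-d}$. By induction,
$$[\phi_k]_j\le\varepsilon_s\rho^k+cs^{-d},\qquad\operatorname{Log}\mu_k=\omega_k+O(s^{-2d}+\rho^k), \tag{A.6}$$
where $\varepsilon_s\to0$. Set
$$\kappa_k=-\vartheta+\frac1k\sum_{j\le k}\operatorname{Log}\mu_j,\qquad\ell_k=\mathbb E\big[e^{-s^2\mathsf y}\phi_k(Y_0)\big],\qquad\mathsf y=\operatorname{tr}(M_k(0)Y_0).$$
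Then (A.2) is the required factorization, and (A.6) gives (4.1).

Choose $R$ such that $\mathsf y\le R$ with probability at least $\frac12$ for all $k$. Since $2|Y_0|\le c\,\mathsf y$, splitting at $\mathsf y=R$ gives, for large $s$,
$$\mathbb E e^{-s^2\mathsf y+2|Y_0|}\le e^{cR}\big(\mathbb Ee^{-s^2\mathsf y}+e^{-s^2R}\big)\le3e^{cR}\,\mathbb Ee^{-s^2\mathsf y}.$$
Thus $\ell_k/\mathbb Ee^{-s^2\mathsf y}\to1$ as $s\to\infty$, uniformly in $k$. For large $s$, the $|\ell_k|$ are therefore bounded away from $0$ and $\infty$, and all $\ell_k$ and $\mu_k$ have arguments in $(-\pi/4,\pi/4)$. Consequently
$$\operatorname{Log}(\chi_j/\chi_{j-1})=-\vartheta+\operatorname{Log}\mu_j+\operatorname{Log}\ell_j-\operatorname{Log}\ell_{j-1}.$$
Summing over $j$ completes the proof of (a).

*Proof of (b) and (c).* We differentiate along $\nu+t(\nu'-\nu)$, $t\in[0,1]$, for (b), and in $\theta$ for (c). There are two cases.

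(i) For a general direction under Assumptions c, put $m=0$. Direct differentiation gives $\dot\Phi_t\phi(0)=0$ and $[\dot\Phi_t\phi]_1\le c[\phi]_2$, since the difference between the weights absorbs a factor $|y|$. For $k\ge2$ we have $|\dot w_k|\le cs^2|x|^2|w_k|$, so $\|\dot{\mathcal A}_t\|_{2\to1}\le cs^{-d}$.

(ii) If only $\nu$ varies and $\dot\nu$ has a leading polynomial of degree $m$, then $\dot\Phi_t=0$. Applying (A.4) to $\dot\nu$ gives $\|\dot{\mathcal A}_t\|_{1\to1}\le cs^{-d-m}$ for $k\ge2$.

Let $j=2$ in case (i) and $j=1$ in case (ii). Termwise differentiation of (A.3) yields, for $k\ge2$,
$$\|\dot{\mathcal R}_k\|_{j\to1}\le cs^{-d-m},\qquad\dot{\mathcal R}_k1(0)=\dot\omega_k+O(s^{-2d-m}).$$
For $k=1$ we need only $|\dot\mu_1|+[\dot\phi_1]_1\le c_s$. In (b) this follows from the $C_b^1$ bound above. In (c), each differentiation of the integrand of $\mathcal T_11$ in $\theta$ or $y$ produces a factor bounded by a power of $(1+|y|)\prod c(1+|\xi_j|)$, times a constant depending on $s$. Such factors have finite expectations, of polynomial growth in $y$.

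Now $\dot\phi_k(0)=0$, and
$$\dot\mu_k=\dot{\mathcal R}_k\phi_{k-1}(0)+\mathcal R_k\dot\phi_{k-1}(0),\qquad\mu_k\dot\phi_k=\mathcal T_k\dot\phi_{k-1}+\dot{\mathcal T}_k\phi_{k-1}-\dot\mu_k\phi_k .$$
With (A.6), this gives $[\dot\phi_k]_1\le\rho[\dot\phi_{k-1}]_1+cs^{-d-m}+c\rho^k$. Hence
$$[\dot\phi_k]_1\le cs^{-d-m}+c_sk\rho^k,\qquad|\dot\mu_k/\mu_k-\dot\omega_k|\le cs^{-2d-m}+c_sk\rho^k .$$

Average over $k$. In case (i), $s^d\lim_k\dot\omega_k$ tends to the derivative of $\nu^C(0)\Lambda_1(\mathbf v)$. In case (ii), $s^{d+m}\lim_k\dot\omega_k\to\Lambda_p(\mathbf v)$. This proves the expansions in (c). The estimates are uniform in $t\in[0,1]$, and integrating them proves (b).

The estimates of case (i) are also uniform near $\theta_0$. So for fixed large $s$, the function $e^{-s^2\operatorname{tr}(M_k(0)y)}\phi_k(y)$ and its first derivatives in $(\theta,y)$ are bounded uniformly in $k$. Lemma A.3 gives the Lipschitz property of $\ell_k$. $\square$

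### A.3 Proof of Lemma 4.3

Match the letters of the two words, apart from $a$. For a letter $n$ places before $a$ in the cyclic order, the two infinite words that follow it agree in their first $n-1$ letters. Their matrices, and the derivatives of these, therefore differ by $O(e^{-\gamma n})$. For fixed $R$ and $\varepsilon$, all these matrices stay in a compact subset of $\mathbb S_d^{++}$.

As $N\to\infty$, the difference in the lemma thus converges, with its derivatives, to
$$\mathcal E_p\big(a,M_{(\mathbf b,\varepsilon\mathbf b,\varepsilon\mathbf b,\dots)}\big)+\delta_R .$$
Here $\delta_R$ is the sum, over the letters of the left-infinite word $(\dots,R\mathbf b,R\mathbf b)$, of the changes in $\mathcal E_p$ caused by inserting $a$. The first term has the right limit as $\varepsilon\downarrow0$. It remains to show that $\delta_R\to0$, and that $\dot\delta_R\to0$ for $p=1$.

Outside the last block $R\mathbf b$, the matrices divided by $R^2$ stay in a compact subset of $\mathbb S_d^{++}$. The scaling relation $\mathcal E_p(Rv,R^2M)=R^{-d-\deg p}\mathcal E_p(v,M)$ shows that these letters contribute $O(R^{-d})$ to $\delta_R$ and $\dot\delta_R$.

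For a letter $Rb_j$ of the last block, in either word, $Q_t=Q^{(0)}+R^2Q^{(1)}$. The two matrices do not depend on $R$, and they satisfy $Q^{(0)}\ge cI_d$, $Q^{(1)}\ge0$ and $\|Q^{(1)}\|\ge ct$. Hence
$$|\mathcal E_p|\le c\int_0^1(1+R^2t)^{-1/2}dt\to0 .$$

For $p=1$, the inner integral is a constant times $\det Q_t^{-1/2}e^{-\mathsf g/4}$, with $\mathsf g=R^2b_j^*Q_t^{-1}b_j$. Its derivative is at most
$$c\,(1+R^2t)^{-1/2}\big(|\operatorname{tr}(Q_t^{-1}\dot Q_t)|+|\dot{\mathsf g}/\mathsf g|\big). \tag{A.7}$$
The matrix $Q^{(1)}$ is an integral of terms $nn^*$ with $n$ and $\dot n$ bounded. By the Cauchy–Schwarz inequality, $|x^*\dot Q_tx|\le cR\,x^*Q_tx$. So $\operatorname{tr}(Q_t^{-1}\dot Q_t)$ and $\dot{\mathsf g}/\mathsf g$ are $O(R)$ uniformly in $t$, and (A.7) is at most $ct^{-1/2}$.

For fixed $t$, both quantities are rational functions of $R^2$. Being $O(R)$, they are bounded as $R\to\infty$. Thus (A.7) tends to zero for each $t>0$, and dominated convergence finishes the proof. $\square$

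### A.4 Proof of Lemma 6.2

(a) Drop from $\dot Y_{i-1}$ the jumps up to time $i-r$. This turns $\eta_i$ into a function of $(Y_{i-r},\mathbf H_{i-r+1},\dots,\mathbf H_i)$, and by Lemma A.2 changes it by at most $ce^{-\gamma r/2}$ in $L^2$. Then truncate the result and subtract its conditional mean. As $(\zeta_i^2U_{i-1})$ is uniformly integrable, we obtain a local sequence with $\sup_{i\ge r}\mathbb E|\eta_i-f_i|^2\le\varepsilon$. The errors are martingale differences, so (a) follows.

(b) By this approximation and Lemma A.1(c), both $n^{-1}\sum\eta_i\eta_i^*$ and $n^{-1}\sum\mathbb E[\eta_i\eta_i^*\mid\mathcal F_{i-1}]$ converge in $L^1$ to a matrix $\mathcal J$. The $|\eta_i|^2$ are uniformly integrable. So $\max_{i\le n}|\eta_i|=o_P(\sqrt n)$, and the martingale central limit theorem applies.

The expansion follows by the standard argument (cf. Swensen 1985). Let $1+x_{ni}$ be the square root of the $i$th factor of $Z_n^c(h)$. Let $D_i(\theta)\in L^2$ be the derivative of $g_\theta(Y_{i-1}(\theta),\cdot)^{1/2}$ in the direction $h$. Then
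$$\sum_i\mathbb E\Big(x_{ni}-\frac{h^*\eta_i}{2\sqrt n}\Big)^2\le\frac1n\sum_i\int_0^1\mathbb E\big\|D_i(\theta_0+th/\sqrt n)-D_i(\theta_0)\big\|_{L^2}^2\,dt .$$
The squared norm is at most $cU_{i-1}$. On $\{U_{i-1}\le R\}$ it tends to zero uniformly, by (A.1) and Lemma A.2. Uniform integrability shows that the right side tends to zero.

Hence $\max_i|x_{ni}|\to0$ in probability, and $\sum x_{ni}^2$ and $\sum\mathbb E[x_{ni}^2\mid\mathcal F_{i-1}]$ both tend to $h^*\mathcal Jh/4$. Since $2\mathbb E[x_{ni}\mid\mathcal F_{i-1}]=-\mathbb E[x_{ni}^2\mid\mathcal F_{i-1}]$, we get
$$2\sum x_{ni}=h^*S_n/\sqrt n-h^*\mathcal Jh/4+o_P(1).$$
Expanding $2\sum\log(1+x_{ni})$ gives the claim. $\square$

### A.5 Proof of Lemma 6.3

We compare two conditionally independent copies of the hidden path, as Douc, Moulines and Ritov (2009) do for filters. We then exchange parts of them, as in the disagreement argument of van den Berg (1993). For qualitative forgetting results in a general setting, see Tong and van Handel (2012).

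*Marks.* By Lemma A.1(a), $\pi_{\theta_0}$ is absolutely continuous. Choose a compact $K\subset\mathbb S_d^{++}$ with $\pi_{\theta_0}(K)>0.9$. Choose $m$ so large that Lemma A.1(a) applies with $K'=K$ and that $(0,m]$ contains at least $d$ jumps with probability above $0.9$. Choose a ball $K''$ containing $(\mathbf G_1,\dots,\mathbf G_m)$ with probability above $0.9$.

Let $\varrho\le1$ be the density of the minorizing measure with respect to the conditional law of $(\mathbf G_1,\dots,\mathbf G_m,Y_m)$ given $Y_0$, with $\varrho=0$ if $Y_0\notin K$. Then $\mathbb P_\pi(\varrho>0)>0.6$, so $\mathbb P_\pi(\varrho\ge\delta)>0.6$ for some $\delta>0$.

Place $k'=\lfloor k/m\rfloor$ consecutive blocks of length $m$ in $[0,k]$, and as many in $[l-k,l]$. Given the path, mark the blocks independently, block $j$ with probability $\varrho_j$, the value of $\varrho$ on that block. Given that a block is marked, its returns and its final state are uniform on $K''\times K$ and independent of the past.

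Suppose that a left block $j$ and a right block $j'$ are marked. Then the following five pieces, including their marks, are conditionally independent:

1. the path up to the start of $j$;
2. the returns in $j$;
3. the *middle piece*, from the end of $j$ to the start of $j'$;
4. the returns in $j'$;
5. the path from the end of $j'$ on.

Each return belongs to one piece, so the independence persists after conditioning on $\mathcal G_l$.

*Exchange.* Given $\mathcal G_l$, draw two independent copies of the marked path. Let $E_{jj'}$ be the event that $j$ is the first left block and $j'$ the last right block marked in both copies. Given $\mathcal G_l$ and the four marks at $j$ and $j'$, the two middle pieces are exchangeable and independent of the other pieces. The event $E_{jj'}$ and $(Y_0,Y_l)$ depend only on those other pieces, whereas $f_i$ is a function of the middle piece.

Let $\tilde f_i$ be the value of $f_i$ in the second copy. For any function $\phi$ of $(Y_0,Y_l)$ and the returns with $|\phi|\le1$, we conclude that $\mathbb E[(f_i-\tilde f_i)\phi\,1_{E_{jj'}}]=0$. On the other hand,
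$$\mathbb E[(f_i-\tilde f_i)\phi]=\mathbb E_\pi\big[\big(\mathbb E_\pi[f_i\mid\mathcal G_l,Y_0,Y_l]-\mathbb E_\pi[f_i\mid\mathcal G_l]\big)\phi\big].$$
Taking for $\phi$ the sign of a coordinate of the inner difference, it remains to bound the probability that one side has no common mark.

*Common marks.* Each copy has law $\mathbb P_\pi$. By Lemma A.1(c), outside an event of probability $O(k^{-\beta})$, each copy has $\varrho_j\ge\delta$ for at least $0.55k'$ blocks on each side. Then at least $0.1k'$ blocks on each side have this property in both copies. Given the two paths, all marks are independent. So a side has no common mark with conditional probability at most $(1-\delta^2)^{0.1k'}$. $\square$

### A.6 Proof of Lemma 6.4

Expectations refer to $\mathbb P_{\theta,0}$. Let $e_i$ be the indicator of $\{\sum_{j\le i}|\mathbf G_j|^2\le Rn\}$. It is nonincreasing in $i$, and $S_n(\theta)=\sum e_{i-1}\eta_i$ on $\Omega_n$. The Burkholder–Rosenthal inequality, Lemma A.2 and (A.1) give
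$$\mathbb E\Big|\sum_{i\le n}e_{i-1}\eta_i\Big|^{2\beta}\le c\,\mathbb E\Big(\sum_{i<n}e_iU_i\Big)^\beta\le c\,\mathbb E\Big(\sum_{i<n}e_iu_i\Big)^\beta .$$
With $\mathsf Q=\sum_{i<n}e_i(u_i\wedge n)$ we have
$$\sum_{i<n}e_iu_i\le\mathsf Q\,\Big(1+\max_{i<n}e_iu_i/n\Big).$$
It suffices to show that $\mathsf Q$ and $\max_{i<n}e_iu_i$ are $O(n)$ in every $L^\beta$.

Since $\|\Sigma_{i+1}\|\ge cu_i$, (3.2) gives
$$\mathbb P_{\theta,0}\big(|\mathbf G_{i+1}|^2\le t\mid\mathcal F_i\big)\le c\,(t/u_i)^{1/2}. \tag{A.8}$$
In particular, $\mathbb E[|\mathbf G_{i+1}|^2\wedge n\mid\mathcal F_i]\ge c(u_i\wedge n)$. Also $\sum_{i<n}e_i(|\mathbf G_{i+1}|^2\wedge n)\le(R+1)n$. For nonnegative $x_i$, the convexity inequality states that
$$\Big\|\sum\mathbb E[x_i\mid\mathcal F_i]\Big\|_\beta\le c_\beta\Big\|\sum x_i\Big\|_\beta$$
(Burkholder 1973). It follows that $\|\mathsf Q\|_\beta\le cn$.

Next, (A.8), the bound $u_{i+1}\le\zeta_{i+1}u_i$ and the Cauchy–Schwarz inequality give
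$$\mathbb E[e_{i+1}u_{i+1}^\beta\mid\mathcal F_i]\le c\,e_iu_i^\beta\min\big(1,(n/u_i)^{1/4}\big)\le\tfrac12e_iu_i^\beta+c\,n^{\beta-1}e_i(u_i\wedge n).$$
Take expectations, which are finite, and sum over $i<n$. This yields
$$\sum_{i\le n}\mathbb E\,e_iu_i^\beta\le c+cn^{\beta-1}\mathbb E\,\mathsf Q\le cn^\beta,$$
which bounds the maximum. $\square$
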